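\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\title{On non-integer moments of the derivative of circular ensemble
characteristic polynomials, from the global to the microscopic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

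\begin{abstract}
Let $\Lambda_N$ be the characteristic polynomial of the circular $\beta$-ensemble. For
$\beta=2$, $\Re s>-1$ and fixed $|z|<1$, Simm and Wei expressed the limit of
$\E|\Lambda_N'(z)|^{2s}$ through a confluent hypergeometric function. We prove such a formula
for every $\beta>0$, with an error term, in the optimal range $N(1-|z|^2)\to\infty$, and we
extend it to joint moments of higher derivatives. In the microscopic regime
$N(1-|z|^2)\to c\neq0$, where only integer exponents had been treated, we show that the
normalized moments converge whenever $\Re s>-1$. For real $s>-1$ and $\beta\ge1$ the value
$c=0$ is included. For the CUE and $c>0$ the limit is an explicit integral of a Fredholm
determinant. This yields an exact formula for the limiting radial distribution of the zeros
of $\Lambda_N'$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Fix $\beta>0$ and put $\alpha=2/\beta$. The circular $\beta$-ensemble consists of $N$ points
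$u_j=e^{\ii\theta_j}$ whose density with respect to $\prod_jd\theta_j/2\pi$ is
\begin{equation}\label{cbe}
\frac1{\mathcal Z_N}\prod_{j<k}|u_j-u_k|^\beta,\qquad
\mathcal Z_N=\frac{\Gamma(1+\beta N/2)}{\Gamma(1+\beta/2)^N}.
\end{equation}
For $\beta=2$ these are the eigenvalues of a Haar unitary matrix (the CUE). With
$\Lambda_N(z)=\prod_j(1-zu_j)$, our subject is
\begin{equation}\label{mom}
\E|\Lambda_N'(z)|^{2s},\qquad s\in\C .
\end{equation}
Rotation invariance makes this a function of $|z|$, and we write
\[
r=|z|,\qquad \delta=1-r^2,\qquad c=N\delta .
\]
Following Simm and Wei \cite{SW}, we call the regime \emph{global} if $r<1$ is fixed and
\emph{microscopic} if $c$ converges. We call it \emph{mesoscopic} if $r\to1$ and $c\to\infty$,
however slowly.

The moments \eqref{mom} model those of $\zeta'$, and near $s=0$ they determine the radial
distribution of the zeros of $\Lambda_N'$. For the CUE, the global limit was found for all
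$\Re s>-1$ in \cite[Theorem 1.1]{SW}. In the other two regimes, the results of
\cite[Theorems 1.4 and 1.6]{SW} require $s$ to be a positive integer. The formulae of
\cite{ACRS,AAKP}, and the extension to higher derivatives by Grover, Mezzadri and Simm
\cite{GMS}, also concern integer exponents. Snape \cite[Section 1.2]{Sn} records the
non-integer microscopic problem as open. Exactly on the circle, real exponents are treated in
\cite{AKW,AGS} by means of the weight $|\Lambda_N(1)|^{2s}$, which is integrable only for
$s>-1/2$. Without the derivative, the CUE transition between the regimes is known from
\cite{CIK}. On the arithmetic side, Najnudel and Wei \cite{NW} have proved the conjecture of
\cite{SW} for $\zeta'$ under the Lindel\"of hypothesis. There the height tends to infinity
first, which corresponds to the global regime.

Here we treat non-integer exponents in all three regimes.

\subsection{Global and mesoscopic regimes}

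\begin{theorem}\label{th:main}
Let $\beta>0$ and $c_0>0$, and let $s$ lie in a compact subset of $\{\Re s>-1\}$. For all
sufficiently large $N$, uniformly in $s$ and in all $z$ with $c=N(1-|z|^2)\ge c_0$,
\begin{equation}\label{main}
\E|\Lambda_N'(z)|^{2s}=
\frac{\alpha^{s}e^{-\alpha s^2|z|^2}\Gamma(s+1)\,{}_1F_1(s+1,1;\alpha s^2|z|^2)+O(1/c)}
{(1-|z|^2)^{\alpha s^2+2s}} .
\end{equation}
If $\beta=2$, then $O(1/c)$ may be replaced by $O(c^{-n})$ for any fixed $n$.
\end{theorem}
\begin{proof}Given in Section \ref{se:pfglob}.\end{proof}

For $\beta=2$ this contains Theorems 1.1 and 1.4 of \cite{SW}. The condition $c\to\infty$ is
needed for the main term to be correct. Indeed, for $\beta=2$, $s=1$ and fixed $c$, the
numerator tends to $\int_0^cx^2e^{-x}dx$ and not to $2$, by \cite[Theorem 1.6]{SW}. For
$\beta\ne2$ the error term cannot be improved in general, because Lemma \ref{le:loop} gives
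$\E|\Lambda_N'(0)|^2=\alpha N/(N+\alpha-1)$.

To include higher derivatives, define polynomials $P_k(\zeta_1,\dots,\zeta_k)$ and a function
$p_\infty$ on $\C^d$ by
\begin{align}
\sum_{k\ge0}P_k\frac{t^k}{k!}&=\exp\Big(-\sum_{k\ge1}\frac{\zeta_k}k\Big(\frac t{1-rt}\Big)^k\Big),
\label{Pk}\\
p_\infty(\zeta)&=\prod_{k=1}^d\frac1{\pi\alpha k}
\exp\Big(-\frac{(\zeta_k-\alpha s(-r)^k)(\bar\zeta_k-\alpha s(-r)^k)}{\alpha k}\Big).\label{pinf}
\end{align}
For example $P_1=-\zeta_1$ and $P_2=\zeta_1^2-2r\zeta_1-\zeta_2$. Lebesgue measure on $\C^d$
is written $d\zeta$.

\begin{theorem}\label{th:joint}
Let $\beta>0$, $s\in\C$ and $\Re h_1,\dots,\Re h_d>-1$. For large $N$, uniformly for
$c\ge c_0>0$ and locally uniformly in the exponents,
\[
\E\bigg[|\Lambda_N(z)|^{2s}\prod_{k=1}^d\Big|\frac{\Lambda_N^{(k)}(z)}{\Lambda_N(z)}\Big|^{2h_k}\bigg]
=\delta^{-\alpha s^2-2\sum_kkh_k}
\bigg(\int_{\C^d}\prod_{k=1}^d|P_k|^{2h_k}\,p_\infty\,d\zeta+O(1/c)\bigg).
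\]
\end{theorem}
\begin{proof}Given in Section \ref{se:pfglob}.\end{proof}

Both results come from a local limit theorem for the derivatives of $\log\Lambda_N$ under the
complex weight $|\Lambda_N(z)|^{2s}$ (Theorem \ref{th:llt}). Several of the tools are borrowed.
The use of loop equations to prove Gaussian fluctuations goes back to Johansson \cite{Jo}, and
Lambert \cite{La} carried it to mesoscopic scales for \eqref{cbe}. For the unweighted CUE, a
mesoscopic central limit theorem for $\Lambda_N'/\Lambda_N$ is due to Ge \cite{Ge}. Our way of
extracting moment bounds from loop equations follows Bourgade, Mody and Pain \cite{BMP}.
Controlling densities by integration by parts and negative moments of a gradient is the method
that Angst, Herry, Malicet and Poly \cite{AHMP} applied to global linear statistics.

Non-real $s$ presents a further obstacle: taking absolute values loses a factor
$\delta^{-\alpha(\operatorname{Im}s)^2}$. The same loss appears in \cite{NW}, where it is
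overcome by Fourier analysis of a weighted complex measure built from an Euler product. We also
work with such a measure. Having no product structure, we recover the cancellation from a
differential equation in the scale (Section \ref{se:complex}).

\subsection{Microscopic regime}

\begin{theorem}\label{th:micro}
Suppose that $N(1-|z|^2)\to c\in\mathbb R$ as $N\to\infty$, and that either
\begin{enumerate}
\item[(i)] $c\ne0$, $\beta>0$ and $s\in\C$ with $\Re s>-1$, or
\item[(ii)] $c=0$, $\beta\ge1$ and $s$ is real with $s>-1$.
\end{enumerate}
Then the finite limit
\[
\Phi_\beta(s,c)=\lim_{N\to\infty}N^{-\alpha s^2-2s}\,\E|\Lambda_N'(z)|^{2s}
\]
exists and depends only on $\beta,s,c$. It is continuous in $c$, and positive for real $s$.
\end{theorem}
\begin{proof}Given in Section \ref{se:pfmicro}.\end{proof}

We make no claim for non-real $s$ at $c=0$. Inside the disc, the CUE limit can be written
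down. Let $\mathcal C$ be the contour $p=\frac14+|t|+\ii t$, with $t$ increasing through
$\mathbb R$. For $s,\xi\in\C$ and $x>0$ set, with principal branches,
\begin{equation}\label{kernel}
k_\xi(x)=\frac1{2\pi\ii}\int_{\mathcal C}\frac{(\frac12+p)^s}{(\frac12-p)^s}
\exp\Big(\frac{\ii\bar\xi}{\frac12+p}-\frac{\ii\xi}{\frac12-p}-xp\Big)dp .
\end{equation}
For $c>0$ let $H_\xi$ be the Hilbert--Schmidt operator on $L^2(0,\infty)$ with kernel
$k_\xi(c+x+y)$, and put
\begin{equation}\label{Psi}
\Psi_{s,c}(t)=\frac{e^{-t}}{2\pi}\int_0^{2\pi}e^{-2\ii s\sqrt t\cos\phi}
\det\big(I-H_{\sqrt te^{\ii\phi}}H_{\sqrt te^{-\ii\phi}}\big)\,d\phi,\qquad t\ge0 .
\end{equation}

\begin{theorem}\label{th:cue}
Let $c>0$ and $\Re s>-1$. The function $\Psi_{s,c}$ is smooth on $[0,\infty)$ and decays
rapidly together with its derivatives. For every integer $n>\Re s$,
\begin{equation}\label{cue}
\Phi_2(s,c)=\frac{1}{c^{s^2+2s}}\,\frac{\Gamma(s+1)}{\Gamma(n-s)}
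\int_0^\infty t^{n-s-1}\Big(-\frac d{dt}\Big)^n\Psi_{s,c}(t)\,dt .
\end{equation}
\end{theorem}
\begin{proof}Given in Section \ref{se:pfmicro}.\end{proof}

\subsection{Zeros of the derivative}

Let $n_N(r)$ count the zeros of $\Lambda_N'$ of modulus less than $r$.

\begin{corollary}\label{co:zeros}
Let $\beta>0$. For large $N$, uniformly for $N(1-r^2)\ge c_0>0$,
\begin{equation}\label{zeros1}
\E\,n_N(r)=\frac{2r^2}{1-r^2}+O\Big(\frac1{N(1-r^2)^2}\Big).
\end{equation}
For $c>0$ the limit $\mathcal N_\beta(c)=\lim_NN^{-1}\E\,n_N(\sqrt{1-c/N})$ exists and is
continuous, and $\mathcal N_\beta(c)=2/c+O(c^{-2})$ as $c\to\infty$. For the CUE,
\begin{equation}\label{zeros2}
\mathcal N_2(c)=\frac2c+\frac d{dc}\int_0^\infty\big(\Psi_{0,c}(t)-e^{-t}\big)\frac{dt}t .
\end{equation}
\end{corollary}
\begin{proof}Given in Section \ref{se:pfzeros}.\end{proof}

For $\beta=2$, the limit at fixed $r$, the limiting distribution and its leading tail go back
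to Mezzadri \cite{Me}; see also \cite[Corollary 1.3]{SW}. The behaviour at small $c$ is studied
in \cite{DFFHMP}. What is added here is the uniform error term, general $\beta$, and the exact
expression \eqref{zeros2}. The last of these addresses, on the microscopic scale, the question
of Conrey reported in \cite{SW}.

\section{Loop equations and non-integer moments}\label{se:loop}

This section proves the local limit theorem. We fix $\beta$, $c_0>0$ and $d\ge1$, let
$s=\sigma+\ii\tau$ range over a compact subset of $\C$, and assume $0\le r<1$, $c\ge c_0$ and
$N\ge N_0$. The constants $C$ and $N_0$ may depend on the fixed data, and on the orders of the
moments and the polynomials under discussion. They never depend on $N$ or $r$, or on the
variables $\rho,\xi,\ell$ introduced below. Write $\cL(z)=\log|\Lambda_N(z)|^2$ and
\[
\E_\sigma F=\frac{\E[e^{\sigma\cL(r)}F]}{\E\,e^{\sigma\cL(r)}},\qquad
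\langle F\rangle=\delta^{\alpha s^2}\,\E[e^{s\cL(r)}F].
\]
The probability measure belonging to $\E_\sigma$ is $\PP_\sigma$.

\subsection{Linear statistics adapted to the point \texorpdfstring{$r$}{r}}

For $u=e^{\ii\theta}$ let
\[
v=\frac{u-r}{1-ru}=e^{\ii\phi},\qquad w=r+v=\frac{\delta u}{1-ru},\qquad m(v)=|r+v|^2 .
\]
Then $d\phi/d\theta=m/\delta$, and the mean of $v^k$ over $\theta$ is $(-r)^{|k|}$. For
$k\in\mathbb Z$ define
\[
Z_k=Z_k(r)=\sum_jv_j^k-N(-r)^{|k|},\qquad T_k=T_k(r)=\sum_jm(v_j)v_j^k .
\]
Thus $Z_0=0$, $Z_{-k}=\bar Z_k$, $Z_1=\sum_jw_j$, and
\begin{equation}\label{Tk}
T_k=c\one_{k=0}+(1+r^2)Z_k+r(Z_{k-1}+Z_{k+1}),\qquad |T_k|\le T_0=c+2r\Re Z_1 .
\end{equation}
From $1-tw=(1-rt)(1-\frac t{1-rt}v)$ we get, for small $t$,
\begin{equation}\label{fN}
f_N(t):=\frac{\Lambda_N(r+\delta t)}{\Lambda_N(r)}=\prod_j(1-tw_j)
=\exp\Big(-\sum_{k\ge1}\frac{Z_k}k\Big(\frac t{1-rt}\Big)^k\Big).
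\end{equation}
Hence $\delta^k\Lambda_N^{(k)}(r)/\Lambda_N(r)=P_k(Z_1,\dots,Z_k)$ and
$\partial_r\cL(r)=-(Z_1+Z_{-1})/\delta$. Applying $1+x\le e^x$ to each $|1-tw_j|^2$ gives
\begin{equation}\label{growth}
|f_N(t)|\le\exp\big(|t||Z_1|+\tfrac12|t|^2T_0\big),\qquad t\in\C .
\end{equation}

For a smooth vector field $D=\sum_ja_j\partial_{\theta_j}$, let
$\dv D=\sum_j(\partial_{\theta_j}a_j+a_j\partial_{\theta_j}\log\varrho)$, where $\varrho$ is
the density \eqref{cbe}. Since $\varrho$ is absolutely continuous in each variable, every
smooth $F$ satisfies the \emph{loop equation}
\begin{equation}\label{ibp}
\E[DF+F\dv D]=0 .
\end{equation}
We use $D_k=-\frac\ii N\sum_jv_j^k\partial_{\theta_j}$ for $k\ge0$, and
$D_{-k}=\overline{D_k}$ for $k\ge1$.

\begin{lemma}\label{le:loop}
For $k\ge0$ and $l\in\mathbb Z$,
\begin{align*}
cD_kZ_l&=lT_{k+l},\\
cD_k\cL(r)&=r\sum_jv_j^k(\bar v_j-v_j)=-c(-r)^k\one_{k\ge1}+r(Z_{k-1}-Z_{k+1}),\\
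c\dv D_k&=\frac c\alpha Z_k+\frac1\alpha\sum_{\substack{a,b\ge0\\a+b=k-1}}
(rZ_a+Z_{a+1})(Z_b+rZ_{b+1})+k\Big(1-\frac1\alpha\Big)T_k .
\end{align*}
\end{lemma}
\begin{proof}
The first two identities follow from $-\ii\delta\,\partial_\theta v=mv$ and
$-\ii\delta\,\partial_\theta\log|1-ru|^2=r(\bar v-v)$. Next,
$\partial_{\theta_j}\log|u_j-u_l|^\beta=\frac\ii\alpha\frac{u_j+u_l}{u_j-u_l}$, so
\[
c\dv D_k=kT_k+\frac\delta\alpha\sum_{j<l}(v_j^k-v_l^k)\frac{u_j+u_l}{u_j-u_l}.
\]
We have $\delta(v_j-v_l)\frac{u_j+u_l}{u_j-u_l}=(r+v_j)(1+rv_l)+(r+v_l)(1+rv_j)$. Adding and
subtracting the diagonal, we find that $\delta$ times the sum over $j<l$ equals
\[
\sum_{a+b=k-1}(rZ_a+Z_{a+1})\big(c(-r)^b+Z_b+rZ_{b+1}\big)-kT_k .
\]
The terms containing $c$ telescope to $cZ_k$.
\end{proof}

Call a polynomial in the $Z_k$ \emph{bounded} if its degree, its coefficients and the indices
occurring in it are at most $C$ in modulus. We write $\cO(\varepsilon)$ for $\varepsilon$ times
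a bounded polynomial. For $k\ne0$, the lemma and \eqref{Tk} give
\begin{equation}\label{lead}
\begin{gathered}
D_kZ_l=-|k|\one_{k+l=0}+\cO(1/c),\qquad D_k\cL(r)=-(-r)^{|k|}+\cO(1/c),\\
\dv D_k=Z_k/\alpha+\cO(1/c).
\end{gathered}
\end{equation}
For $k=0$ all three quantities are $\cO(1/c)$.

We shall also need these objects at a second radius $\rho$. Put $\delta_\rho=1-\rho^2$,
$L=\delta_\rho/\delta$, $c_\rho=Lc$ and $V=(u-\rho)/(1-\rho u)$. If $0\le\rho\le r$, then
\begin{equation}\label{q}
V=\frac{v+q}{1+qv},\qquad q=\frac{r-\rho}{1-r\rho},\qquad \frac1{2L}\le1-q\le\frac2L .
\end{equation}

\subsection{Bounds on positive moments}

\begin{lemma}\label{le:pos}
Fix $k\in\mathbb Z$, $p\ge1$ and $A>0$. For $0\le\rho\le r$,
\[
\E_\sigma|Z_k(\rho)|^p\le C,\qquad \E_\sigma e^{A|Z_1(r)|}\le C,\qquad
C^{-1}\le\delta^{\alpha\sigma^2}\E|\Lambda_N(r)|^{2\sigma}\le C .
\]
\end{lemma}
\begin{proof}
We first bound all $\PP_\sigma$-moments of $(1-|z|^2)|\Lambda_N'(z)/\Lambda_N(z)|$ at points
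$z=\rho\omega$ with $|\omega|=1$ and $L\ge1/3$. After a rotation, these are the moments of
$|Y|$, where $Y=Z_1(\rho)$, under the probability measure weighted by
$e^{\sigma\cL(r\bar\omega)}$. Denote its expectation by $\E'$ and its norms by $\|\cdot\|_p$.
Put $S=T_0(\rho)$ and $S_*=\sum_j\delta^2|1-r\bar\omega u_j|^{-2}$.

For a constant $|b|\le1$ let $D=-\ii\delta_\rho\sum_j(V_j-b)\partial_{\theta_j}$. By Lemma
\ref{le:loop}, $|DY|\le2S$, $|D\bar Y|\le2S$, and
\[
\dv D=\alpha^{-1}Y(c_\rho+\rho Y)+(1-\alpha^{-1})T_1(\rho),\qquad
\Re(c_\rho+\rho Y)=\tfrac12(c_\rho+S).
\]
For an integer $p\ge1$, take the real part of \eqref{ibp} with
$F=Y^{p-1}\bar Y^pe^{\sigma\cL(r\bar\omega)}$. This gives
\begin{equation}\label{key}
\frac1{2\alpha}\E'\big[(c_\rho+S)|Y|^{2p}\big]\le
\E'\big[(CS+|\sigma H|)|Y|^{2p-1}+4pS|Y|^{2p-2}\big],
\end{equation}
where
\[
H=D\cL(r\bar\omega)=\delta_\rho\sum_j(V_j-b)h(\bar\omega u_j),\qquad
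h(u)=\frac{r\bar u}{1-r\bar u}-\frac{ru}{1-ru}.
\]
We make two choices of $b$. For $b=-\rho$, the bound $|h(u)|\le2/|1-ru|$ gives
\begin{equation}\label{Ha}
|H|\le L(S+S_*).
\end{equation}
For $b=(\omega-\rho)/(1-\rho\omega)$, the identity
$(u-1)h(u)=(1+u)\big(1-(1-r)^2|1-ru|^{-2}\big)$ gives
\[
H=\frac{\delta_\rho}{1-\rho\omega}\sum_j\frac{\delta_\rho(\omega+u_j)}{1-\rho u_j}
\Big(1-\frac{(1-r)^2}{|1-r\bar\omega u_j|^2}\Big).
\]
The prefactor has modulus at most $2$. The numbers $\delta_\rho(\omega+u_j)/(1-\rho u_j)$ have
modulus at most $4$, and their sum is $\omega c_\rho+(1+\rho\omega)Y$. Hence
\begin{equation}\label{Hb}
|H|\le2c_\rho+4|Y|+8S_* .
\end{equation}

Suppose first that $\rho=r$ and $\omega=1$, so that $S_*=S$. By \eqref{key}, \eqref{Ha} and
Young's inequality,
\[
\E'[(c+S)|Y|^{2p}]\le Cp\,\E'[(c+S)|Y|^{2p-2}],
\]
with $C$ independent of $p$. Since $S\le c+2|Y|$ and $c\ge c_0$, the case $p=1$ gives
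$\|Y\|_2\le C$. Iteration gives $\|Y\|_{2p}\le C\sqrt p$. This proves the exponential bound. It
also shows that $\|S_*\|_p\le C_pc$ for every $\omega$, because $S_*$ has the law of $T_0(r)$
under $\PP_\sigma$.

In general, use \eqref{Hb} if $c_\rho\ge16\alpha|\sigma|$, and absorb the term
$4|\sigma||Y|^{2p}$ into the left side of \eqref{key}. Otherwise $L\le C$, and we use
\eqref{Ha}. Either way,
\[
\E'[(c_\rho+S)|Y|^{2p}]\le C_p\,\E'[(c_\rho+S+S_*)(1+|Y|^{2p-1})].
\]
On the terms with $c_\rho+S$ use $C_p(1+|Y|^{2p-1})\le\frac12|Y|^{2p}+C_p'$, and on the term
with $S_*$ use H\"older's inequality. As $c\le3c_\rho$ and $S\le c_\rho+2|Y|$, we obtain
$\|Y\|_{2p}^{2p}\le C(1+\|Y\|_{2p}^{2p-1})$. Thus $\|Y\|_{2p}\le C$.

Now let $\rho\le r$ and $z=(\rho+x)/(1+\rho x)$. Differentiating \eqref{fN} at radius $\rho$
gives
\[
\Big|\sum_{k\ge1}Z_k(\rho)x^{k-1}\Big|=\frac{1-|z|^2}{1-|x|^2}
\Big|\frac{\Lambda_N'(z)}{\Lambda_N(z)}\Big| .
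\]
On $|x|=1/2$ we have $1-|z|^2\ge\delta/3$. Cauchy's formula and Minkowski's inequality
therefore bound the moments of $Z_k(\rho)$.

Finally, \eqref{ibp} and \eqref{lead} give $\E_\sigma Z_1=-\alpha\sigma r+O(1/c)$. Hence
$\partial_r\log\big(\delta^{\alpha\sigma^2}\E e^{\sigma\cL(r)}\big)=O(1/(N\delta^2))$. The
integral of this from $0$ to $r$ is $O(1/c)$.
\end{proof}

\subsection{Bounds on negative moments}

Let $\ell$ be a real trigonometric polynomial of degree at most $d$, regarded as a function on
the unit circle, with mean square $\|\ell\|_2^2=1$. Put
\[
Q_\ell=\frac1c\sum_jm(v_j)\ell(v_j)^2,\qquad \lambda=\min_\ell Q_\ell .
\]
By \eqref{Tk}, $Q_\ell$ is a bounded polynomial in the $Z_k(r)$.

\begin{lemma}\label{le:neg}
For every fixed $p$ we have $\E_\sigma\lambda^{-p}\le C$.
\end{lemma}
\begin{proof}
As $p$ is arbitrary, it suffices to show that
$\PP_\sigma(\lambda<\varepsilon)\le C\varepsilon^p$ for small $\varepsilon$.
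Let $0\le\rho\le r$. By \eqref{q}, $\tilde\ell(V)=|1-qV|^{2d}\ell(v)$ is a real trigonometric
polynomial in $V$ of degree at most $d$, and $\|\tilde\ell\|_\infty\ge(2L)^{-2d}$. Since
$|1-ru|\le2|1-\rho u|$,
\begin{equation}\label{Qlow}
cQ_\ell\ge\frac1{CL^2}\sum_j|\rho+V_j|^2\tilde\ell(V_j)^2
\ge\frac{\|\tilde\ell\|_2^2}{CL^2}\Big(Lc-C\sum_{|k|\le2d+1}|Z_k(\rho)|\Big),
\end{equation}
where the last step uses \eqref{Tk} at radius $\rho$. Norms on polynomials of degree at most
$d$ are equivalent. So Lemma \ref{le:pos} and Markov's inequality give, for each fixed $n$,
\begin{equation}\label{scale}
\PP_\sigma\big(\lambda<C_1^{-1}L^{-4d-1}\big)\le C_n(Lc)^{-n},\qquad1\le L\le1/\delta .
\end{equation}
This settles $\varepsilon\ge C_1^{-1}\delta^{4d+1}$. For smaller $\varepsilon$, the choice
$L=1/\delta$ bounds the probability by $C_nN^{-n}$. This settles $\varepsilon\ge N^{-K}$ for
any fixed $K$.

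Now let $\lambda<\varepsilon<N^{-K}$. Take $\rho=0$ in the first inequality of \eqref{Qlow},
and recall that $\delta\ge c_0/N$. For the minimizing $\ell$ we get
$\tilde\ell(u_j)^2\le CN^{4d+2}\varepsilon\|\tilde\ell\|_\infty^2$ for all $j$. If the $a_i$
are the at most $2d$ roots of $u^d\tilde\ell(u)$, then on the circle
\[
|\tilde\ell(u)|\ge\|\tilde\ell\|_\infty\prod_i\frac{|u-a_i|}{1+|a_i|}.
\]
So, for large $K$, all the $u_j$ lie in a union of $2d$ arcs of length
$\eta=C(N^{4d+2}\varepsilon)^{1/(4d)}$. Such configurations have Haar measure at most
$(C/\eta)^{2d}(C\eta)^N$.

The density of $\PP_\sigma$ is at most $N^{CN}$. Indeed $\prod_{j<k}|u_j-u_k|\le N^{N/2}$ by
Hadamard's inequality, $\mathcal Z_N\ge1$ by Jensen's inequality, and
$c_0/(2N)\le|1-ru_j|\le2$. For $N\ge4d$ the probability is therefore at most
$(N^C\varepsilon^{1/(8d)})^N$. If $K$ and $N_0$ are large, this is at most
$\varepsilon^{N/(16d)}\le\varepsilon^p$.
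\end{proof}

From now on bounded polynomials may also contain the variable $1/Q_\ell$, for one $\ell$. The
loop equation remains valid for them: replace $Q_\ell$ by $Q_\ell+\varepsilon$ and use dominated
convergence.

\subsection{Complex exponents}\label{se:complex}

To let the radius $\rho$ act only weakly on the statistics at radius $r$, we use vector fields
that vanish at $u=1$:
\[
\widetilde D_k=-\frac\ii N\sum_j(V_j^k-1)\partial_{\theta_j},\qquad
\widetilde D_{-k}=\overline{\widetilde D_k}\qquad(k\ge1).
\]
In the next lemma and the proof that follows it, $\cO(\cdot)$ may involve both the $Z_l(r)$ and
the $Z_l(\rho)$.

\begin{lemma}\label{le:cross}
Let $0\le\rho\le r$, $L\ge4$ and $k\ne0$. Then $\dv\widetilde D_k=Z_k(\rho)/\alpha+\cO(1/L)$, and
\begin{align*}
\widetilde D_kZ_l(\rho)&=-|k|\one_{k+l=0}+\cO(1/L),&
\widetilde D_k\cL(\rho)&=-(-\rho)^{|k|}+\cO(1/L),\\
\widetilde D_kZ_l(r)&=\cO(1/L),&
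\widetilde D_k\cL(r)&=1-(-\rho)^{|k|}+\cO(1/L).
\end{align*}
\end{lemma}
\begin{proof}
We may take $k\ge1$ and $l\ne0$. At radius $\rho$ we have $\widetilde D_k=D_k-D_0$, so the
first three formulae follow from \eqref{lead} and $c_\rho\ge c_0L$.

The other two quantities have the form $c^{-1}\sum_j(V_j^k-1)g(v_j)$, with $g=l\,m(v)v^l$ and
$g=r(\bar v-v)$ respectively. In both cases $g$ is a Laurent polynomial with $|g(-1)|\le C/L$,
since $m(-1)=(1-r)^2\le1/L$. From \eqref{q} we have $q\ge1/2$ and
\[
(1+v)(V-1)=\frac{1-q}q(v-V),\qquad vV=\frac{v+q-V}q,\qquad \bar vV=1+q\bar v-qV .
\]
Write $g=g(-1)+(1+v)g_1(v)$. The first identity shows that $(V^k-1)g$ is a combination of
products $v^aV^b$, $b\ge0$, with coefficients $O(1/L)$. By induction on $|a|+b$, the other two
identities reduce each product to pure powers of $v$ and of $V$, with bounded coefficients.
Hence
\[
\frac1c\sum_j(V_j^k-1)g(v_j)=\frac1\delta\int_0^{2\pi}(V^k-1)g\,\frac{d\theta}{2\pi}+\cO(1/L).
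\]
For the first $g$, the term with the integral equals $l\int(V^k-1)v^l\,d\phi/2\pi$. This is
$O(1/L)$ by Cauchy's estimate, because $V^k-1$ is analytic in $|v|\le1$ and is $O(1/L)$ on
$|v|=1/2$. For the second, $g/\delta=\sum_{n\ge1}r^n(\bar u^n-u^n)$. The term then equals
$V^k|_{u=r}-V^k|_{u=0}=q^k-(-\rho)^k$, and $q^k=1+O(1/L)$.
\end{proof}

For $\xi\in\C^d$ put $\xi_{-k}=\bar\xi_k$ and
$e_\xi=\exp\big(\ii\sum_{0<|k|\le d}\xi_kZ_k(r)\big)$. Note that $|e_\xi|=1$.

\begin{proposition}\label{pr:decay}
For every fixed $n$ and every bounded polynomial $F$ in the $Z_k(r)$,
\[
|\langle Fe_\xi\rangle|\le C(1+|\xi|)^{-n}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: cancellation.} Let $\kappa=\alpha\tau^2$, $\gamma_n=\min(\kappa,n/2)$ and
\[
[G]_\rho=\E_\sigma\big[e^{\ii\tau(\cL(r)-\cL(\rho))}e_\xi\,G\big].
\]
We claim that for each $n\ge0$, each monomial $F$ in the $Z_k(r)$ and $1/Q_\ell$, and each
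monomial $P$ in the $Z_k(\rho)$,
\begin{equation}\label{ind}
|[FP]_\rho|\le C(1+|\xi|)^nL^{-\gamma_n},\qquad0\le\rho\le r .
\end{equation}
Lemmas \ref{le:pos} and \ref{le:neg} give this for $n=0$, and for every $n$ when $L\le4$.

Assume \eqref{ind} for some $n$ and all $F,P$, and let $L\ge4$. Apply \eqref{ibp} with
$\widetilde D_k$ to $FPe_\xi e^{s\cL(r)-\ii\tau\cL(\rho)}$. By Lemma \ref{le:cross},
$\widetilde D_kF=\cO(1/L)$ and $\widetilde D_ke_\xi=|\xi|\,\cO(1/L)\,e_\xi$. Estimating every
$\cO(1/L)$ term by \eqref{ind}, we find
\begin{equation}\label{rec}
[FPZ_k(\rho)]_\rho=\alpha|k|\Big[F\frac{\partial P}{\partial Z_{-k}(\rho)}\Big]_\rho
-\alpha\big(s-\sigma(-\rho)^{|k|}\big)[FP]_\rho+O(E_\rho),
\end{equation}
where $E_\rho=(1+|\xi|)^{n+1}L^{-\gamma_n-1}$. Induction on the degree of $P$ gives
$|[FP]_\rho|\le C|[F]_\rho|+CE_\rho$. It remains to treat $P=1$. By \eqref{rec},
\[
\delta_\rho\frac d{d\rho}[F]_\rho=\ii\tau\big[F\,(Z_1(\rho)+Z_{-1}(\rho))\big]_\rho
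=-2\ii\alpha\tau(s+\sigma\rho)[F]_\rho+O(E_\rho).
\]
The coefficient of $[F]_\rho$ has real part $2\kappa$. For $\rho\le\rho'$ and
$L'=\delta_{\rho'}/\delta$ we have
$\exp(-\int_\rho^{\rho'}2\kappa\,dt/\delta_t)\le(L'/L)^\kappa$. We integrate towards smaller
radii, starting from the radius $\rho_1$ at which $L=4$, and get
\[
|[F]_\rho|\le CL^{-\kappa}+C(1+|\xi|)^{n+1}\int_\rho^{\rho_1}
\Big(\frac{L'}L\Big)^\kappa (L')^{-\gamma_n-1}\frac{d\rho'}{\delta_{\rho'}} .
\]
Here $(L'/L)^\kappa(L')^{-\gamma_n-1/2}\le L^{-\gamma_{n+1}}$, and
$\int_0^r(L')^{-1/2}d\rho'/\delta_{\rho'}=r$. This proves \eqref{ind} for $n+1$. Each instance
of \eqref{ind} uses finitely many monomials, so $N_0$ stays finite.

Choose an integer $K$ with $K\ge2\kappa$ for all admissible $s$, and take $n=K$, $\rho=0$.
Since $\cL(0)=0$ and $|\delta^{\alpha s^2}|=\delta^{\alpha\sigma^2-\kappa}$, Lemma \ref{le:pos}
yields
\begin{equation}\label{polyloss}
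|\langle Fe_\xi\rangle|\le C\delta^{-\kappa}|[F]_0|\le C(1+|\xi|)^K
\end{equation}
for every bounded polynomial $F$ in the $Z_k(r)$ and $1/Q_\ell$. The exponent $K$ does not
depend on $F$.

\emph{Step 2: decay.} Let $|\xi|\ge1$. Put $f(\phi)=\sum_{0<|k|\le d}\xi_ke^{\ii k\phi}$ and
$\ell(e^{\ii\phi})=f'(\phi)/\|f'\|_2$, and note that $\|f'\|_2\ge|\xi|$. The vector field
$D=N^{-1}\sum_j\ell(v_j)\partial_{\theta_j}$ is a bounded linear combination of the $D_k$, and
$De_\xi=\ii\|f'\|_2Q_\ell\,e_\xi$. So \eqref{ibp} gives
\[
\langle Fe_\xi\rangle=\frac\ii{\|f'\|_2}\langle F_1e_\xi\rangle,\qquad
F_1=D\Big(\frac F{Q_\ell}\Big)+\frac F{Q_\ell}\big(\dv D+sD\cL(r)\big).
\]
By \eqref{lead}, $F_1$ is again a bounded polynomial in the $Z_k(r)$ and $1/Q_\ell$. Repeat
this $n+K$ times and apply \eqref{polyloss}.
\end{proof}

\subsection{A limiting Gaussian density}

\begin{theorem}\label{th:llt}
The complex measure $B\mapsto\langle\one_{(Z_1,\dots,Z_d)\in B}\rangle$ on $\C^d$ has a
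continuous density $p_N$. For every fixed $n$,
\[
|p_N(\zeta)-p_\infty(\zeta)|\le Cc^{-1}(1+|\zeta|)^{-n}.
\]
\end{theorem}
\begin{proof}
Let $\psi_N(\xi)=\langle e_\xi\rangle$. The corresponding Fourier transform of $p_\infty$ is
\[
\psi_\infty(\xi)=\exp\Big(\sum_{k=1}^d\big(-\alpha k|\xi_k|^2+2\ii\alpha s(-r)^k\Re\xi_k\big)\Big).
\]
Let $P$ be a monomial in $Z_{\pm1},\dots,Z_{\pm d}$ and $0<|k|\le d$. By \eqref{ibp},
\eqref{lead} and Proposition \ref{pr:decay},
\begin{equation}\label{stein}
\langle Z_kPe_\xi\rangle=\alpha|k|\Big\langle\frac{\partial P}{\partial Z_{-k}}e_\xi\Big\rangle
+\alpha\big(\ii|k|\xi_{-k}+s(-r)^{|k|}\big)\langle Pe_\xi\rangle
+O\big(c^{-1}(1+|\xi|)^{-n}\big).
\end{equation}
Integrals against $p_\infty$ satisfy this identity with no error.

With $P=1$ and $\xi=0$, \eqref{stein} gives
\[
\partial_r\langle1\rangle=-\frac s\delta\big(2\alpha sr\langle1\rangle+\langle Z_1+Z_{-1}\rangle\big)
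=O\Big(\frac1{N\delta^2}\Big).
\]
Integrating from $r=0$, we get $\psi_N(0)=1+O(1/c)$.

Now fix $|\xi|=1$. By \eqref{stein} with $P=1$, the function $t\mapsto\psi_N(t\xi)$ satisfies
the first order linear equation of $t\mapsto\psi_\infty(t\xi)$, with a forcing term
$O(c^{-1}(1+t)^{-n})$. For $0\le t'\le t$,
\[
|\psi_\infty(t\xi)/\psi_\infty(t'\xi)|\le e^{-\alpha(t-t')^2+C(t-t')}.
\]
Variation of constants gives $\psi_N(\xi)-\psi_\infty(\xi)=O(c^{-1}(1+|\xi|)^{-n})$ for all
$\xi\in\C^d$. By \eqref{stein} and induction on the degree, the same bound holds for the
difference between $\langle Pe_\xi\rangle$ and the Fourier transform of $Pp_\infty$. Take
$n>2d$ and invert the Fourier transform. This gives $\sup|P\cdot(p_N-p_\infty)|\le C/c$ for
every monomial $P$, which is the assertion.
\end{proof}

\section{Negative moments at the unit circle}\label{se:circle}

The estimates above need $c\ge c_0$. To reach $c=0$ we place the weight at distance about $2/N$
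from the circle, and integrate out the two points nearest to $1$.

\begin{proposition}\label{pr:circle}
Fix $\beta\ge1$, $\sigma\in\mathbb R$ and $1<a<2$. Let $r=\frac{N-1}{N+1}$ and
$z=\frac{N-y}{N+y}$ with $-\frac14\le y\le\frac14$. Then
$X=|\Lambda_N'(z)|/(N|\Lambda_N(r)|)$ satisfies $\E_\sigma X^{-a}\le C$, uniformly in $y$ and
in $N\ge N_0$.
\end{proposition}
\begin{proof}
Put $x_j=N\tan(\theta_j/2)$. For any complex $y\ne-N$ and the corresponding $z$,
\begin{equation}\label{cayley}
1-zu_j=\frac{2N(y-\ii x_j)}{(N+y)(N-\ii x_j)},\qquad\text{and}\qquad1+v_j=\frac2{1-\ii x_j}.
\end{equation}
Label the points so that $|x_1|,|x_2|\le R:=\min_{l\ge3}|x_l|$. Sums and products over $l$ run
over $l\ge3$. Let $\nu=N/(N+y)\in[\frac12,2]$, and put
\[
\mu=\sum_l\frac1{y-\ii x_l}-\nu,\quad\Sigma=\sum_l\frac1{y^2+x_l^2},\quad
g=\prod_l\Big|\frac{y-\ii x_l}{1-\ii x_l}\Big|\le1,\quad
M=1+\Big|\sum_l\frac1{1-\ii x_l}\Big| .
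\]
Differentiating the product of the factors \eqref{cayley} in $y$ gives
\begin{equation}\label{XW}
X\asymp\frac{g\,|W|}{|1-\ii x_1||1-\ii x_2|},\qquad
W=2y-\ii(x_1+x_2)+\mu(y-\ii x_1)(y-\ii x_2).
\end{equation}

\emph{Preliminary bounds.} By \eqref{cayley}, $M\le C+|Z_1|$, so all exponential moments of $M$
under $\PP_\sigma$ are bounded. The moments of $R$ are bounded too. To see this, take $d=2$ and
choose $\ell$ vanishing at $v_1$, $v_2$ and $-1$. Then $|\ell(v)|\le C|1+v|$, so
$c\lambda\le CT_0/(1+R^2)$, and Lemmas \ref{le:pos} and \ref{le:neg} apply.

Taking a real part shows that $\sum_l(1+x_l^2)^{-1}\le M$. With $R_1=\min(R,1)$ we have
$x_l^2\ge R_1^2(1+x_l^2)/2$. Comparing term by term with the sum defining $M$, we obtain
\begin{equation}\label{sums}
\Sigma\le\frac{2M}{R_1^2},\qquad\Big|\sum_l\frac1{y'-\ii x_l}\Big|\le\frac{CM}{R_1}
\end{equation}
for any complex $y'$ such that $|y'|\le\frac12$ and $|y'-\ii x_l|\ge|x_l|/2$ for all $l$.

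\emph{A two point integral.} We claim that
\begin{equation}\label{I}
I:=\int_{[-R,R]^2}|x_1-x_2|^\beta|W|^{-a}dx_1dx_2\le C(1+R)^{\beta+1}M^2 .
\end{equation}
Let $e_1=x_1+x_2$, $e_2=x_1x_2$ and $\eta=1+\mu y$. Then
$\Re\eta=1-\nu y+y^2\Sigma\ge\frac12$, and
\[
\bar\eta W=y(\bar\eta+|\eta|^2)-\ii|\eta|^2e_1-\mu\bar\eta e_2 .
\]
Its real part is $A-Je_2$, where $A=y(\Re\eta+|\eta|^2)$ and $J=-\nu+y(\Sigma+|\mu|^2)$. The
change of variables to $(e_1,e_2)$ has Jacobian $|x_1-x_2|$. Since $\beta\ge1$ and $1<a<2$,
integrating $e_1$ over $\mathbb R$ gives
\[
I\le CR^{\beta-1}|\eta|^{a-2}\int_{-R^2}^{R^2}|A-Je_2|^{1-a}de_2
\le CR^{\beta+1}\big(|A|+|J|R^2\big)^{1-a}.
\]
Now $|A|\ge|y|/2$, so $\frac12\le\nu\le|J|+2|A|(\Sigma+|\mu|^2)$. By \eqref{sums} this implies
\[
R^2\le C(1+R)^2M^2\big(|A|+|J|R^2\big).
\]
Hence $I\le CR^{\beta+3-2a}((1+R)M)^{2a-2}$. As $\beta+3-2a>0$, \eqref{I} follows.

\emph{The event $R\le1$.} Let $\Lambda_{N-2}$ be the polynomial formed from $u_3,\dots,u_N$.
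For $j=1,2$, \eqref{cayley} gives $|1-ru_j|\asymp1/N$ and
\[
\frac{\prod_l|u_j-u_l|}{|\Lambda_{N-2}(r)|}\le Cg\prod_l\Big(1-\frac{x_j}{x_l}\Big)
\le Cg\exp\Big(-x_j\sum_l\frac1{x_l}\Big)\le Cg\,e^{CM},
\]
by \eqref{sums} at $y'=0$. Moreover $|u_1-u_2|\le2|x_1-x_2|/N$, $d\theta_j\le2\,dx_j/N$,
$\mathcal Z_{N-2}/\mathcal Z_N\le CN^{-\beta}$ and $g^{2\beta-a}\le1$. There are $\binom N2$
choices for the two nearest points. Inserting these bounds, \eqref{XW} and \eqref{I} into
\eqref{cbe}, we get
\[
\E\big[|\Lambda_N(r)|^{2\sigma}X^{-a}\one_{R\le1}\big]\le
CN^{-2\beta-4\sigma}\,\E\big[|\Lambda_{N-2}(r)|^{2(\sigma+\beta)}e^{CM}\big].
\]
The last expectation is over the ensemble of size $N-2$. By Lemma \ref{le:pos} the right side
is at most $CN^{-2\beta-4\sigma+\alpha(\sigma+\beta)^2}=CN^{\alpha\sigma^2}$. The same lemma
gives $\E|\Lambda_N(r)|^{2\sigma}\asymp N^{\alpha\sigma^2}$, so
$\E_\sigma[X^{-a}\one_{R\le1}]\le C$.

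\emph{The event $R>1$.} Given $x_3,\dots,x_N$, the $\PP_\sigma$-density of $(x_1,x_2)$ on
$[-R,R]^2$ is proportional to $|x_1-x_2|^\beta\prod_{j=1,2}\Omega(x_j)\chi(x_j)$, where
\[
\Omega=\prod_l|u-u_l|^\beta,\qquad\chi(x)=(1+x^2)^\sigma(1+x^2/N^2)^{-1-\sigma-\beta/2}.
\]
Both $\chi$ and $1/\chi$ are at most $CR^C$. As a function of $t=N\theta$, $\log\Omega$ is
concave on the relevant interval, which lies in $[-2R,2R]$. Its derivative is $O(M)$ for
$|t|\le\frac12$, by \eqref{cayley} and \eqref{sums} at $y'=\ii x$.

Let $t_*$ be a maximum point of $\Omega$. Concavity gives
$\log\Omega\ge\log\max\Omega-CRM$ on $[-\frac12,\frac12]$. With $\varepsilon=1/(RM)$, it then
gives $\Omega\ge C^{-1}\max\Omega$ on $(1-\varepsilon)t_*+\varepsilon[-\frac12,\frac12]$. In
the variable $x$ this interval has length at least $\varepsilon/2$. Restricting the normalizing
integral to it shows that the conditional density is at most $C(RM)^C|x_1-x_2|^\beta$. Also
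$g^2\ge\exp(-\sum_lx_l^{-2})\ge e^{-2M}$. By \eqref{XW} and \eqref{I},
\[
\E_\sigma[X^{-a}\one_{R>1}]\le C\,\E_\sigma[R^Ce^{CM}]\le C.\qedhere
\]
\end{proof}

\section{The CUE: finite matrix size properties}\label{se:finite}

Let $\beta=2$ and $d=1$, and keep the conventions of Section \ref{se:loop}. We use the identity
of Geronimo--Case and Borodin--Okounkov \cite{GC,BO}. Let
$\varphi_\pm(u)=\exp\sum_{k\ge1}a_{\pm k}u^{\pm k}$, with exponentially decaying complex
$a_k$, and let subscripts on functions denote Fourier coefficients. The identity states that
\[
\E\prod_j\varphi_+(u_j)\varphi_-(u_j)=\exp\Big(\sum_{k\ge1}ka_ka_{-k}\Big)\det(I-AB),
\]
where $A_{jk}=(\varphi_-/\varphi_+)_{N+1+j+k}$ and $B_{jk}=(\varphi_+/\varphi_-)_{-N-1-j-k}$
for $j,k\ge0$.

\begin{proposition}\label{pr:bo}
Let $A_\xi=(G_{N+1+j+k})_{j,k\ge0}$, where
\[
G(u)=\frac{(1-r/u)^s}{(1-ru)^s}\exp\Big(\frac{\ii\bar\xi\delta}{u-r}-\frac{\ii\xi\delta u}{1-ru}\Big).
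\]
Then
\begin{equation}\label{bo}
\psi_N(\xi)=\psi_\infty(\xi)\det(I-A_\xi A_{\bar\xi}),\qquad
\|A_\xi\|_{\mathrm{HS}}\le Ce^{C|\xi|-c/5}.
\end{equation}
If $N\delta$ tends to a limit $c>0$, the determinant tends to $\det(I-H_\xi H_{\bar\xi})$.
\end{proposition}
\begin{proof}
Take $a_k=-sr^k/k+\ii\xi\delta r^{k-1}$ and $a_{-k}=-sr^k/k+\ii\bar\xi\delta r^{k-1}$. Then
\[
\sum_{k\ge1}ka_ka_{-k}=-s^2\log\delta-2\ii sr\Re\xi-|\xi|^2,
\]
and the identity in \eqref{bo} follows. The norm bound follows from
\begin{equation}\label{Gj}
|G_j|\le C\delta\,e^{C|\xi|-j\delta/5},\qquad j\ge N .
\end{equation}
For $r<1/2$, this is Cauchy's estimate on $|u|=3/2$. Let $r\ge1/2$. The function $G$ is
analytic off $[0,r]\cup[1/r,\infty)$ and grows at most like $|u|^{|s|}$. So we may deform the
unit circle to $u=1+\delta p$, $p\in\mathcal C$. With $b=1/(1+r)$,
\[
\frac{G_j}\delta=\frac1{2\pi\ii}\int_{\mathcal C}\frac{(b+p)^s}{(b-rp)^s}
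\exp\Big(\frac{\ii\bar\xi}{b+p}-\frac{\ii\xi(1+\delta p)}{b-rp}\Big)(1+\delta p)^{-j-1-s}dp .
\]
On $\mathcal C$ we have $|b+p|\asymp|b-rp|\asymp1+|t|$ and
$|1+\delta p|\ge1+\delta(\frac14+|t|)$. So the integral is at most
$Ce^{C|\xi|}(1+\delta/4)^{-j}/(j\delta)$, which proves \eqref{Gj}.

If $\delta\to0$ and $j\delta\to x>0$, then $|1+\delta p|^{-j-1-\sigma}\le C/(1+t^2)$. Dominated
convergence gives $G_j/\delta\to k_\xi(x)$. Identify $\ell^2$ with the step functions of mesh
$\delta$ in $L^2(0,\infty)$. Then $A_\xi$ has kernel
$\delta^{-1}G_{N+1+\lfloor x/\delta\rfloor+\lfloor y/\delta\rfloor}$. By \eqref{Gj} and
dominated convergence, it tends to $H_\xi$ in Hilbert--Schmidt norm. So
$A_\xi A_{\bar\xi}\to H_\xi H_{\bar\xi}$ in trace norm, and the determinants converge.
\end{proof}

\section{Proof of the main results: asymptotics}

We take $z\ge0$ throughout, as rotation invariance permits.

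\subsection{Global and mesoscopic regimes}\label{se:pfglob}

\begin{proof}[Proof of Theorem \ref{th:joint}]
By \eqref{fN}, the expectation equals
$\delta^{-\alpha s^2-2\sum kh_k}\int\prod_k|P_k|^{2h_k}p_N\,d\zeta$. The polynomial
$P_k+(k-1)!\,\zeta_k$ depends only on $\zeta_1,\dots,\zeta_{k-1}$. So
$\zeta\mapsto P=(P_1,\dots,P_d)$ is a bijection of $\C^d$ with constant Jacobian, and
$1+|P|\le C(1+|\zeta|)^d$. Changing variables shows that
$\int\prod_k|P_k|^{2\Re h_k}(1+|\zeta|)^{-n}d\zeta\le C$ for large $n$. Now apply Theorem
\ref{th:llt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $d=1$ and $h_1=s$. The Gaussian integral is evaluated as in \cite[Section 2.1]{SW}, by
expanding the factor $e^{-sr(\zeta+\bar\zeta)}$ of $p_\infty$:
\[
\int_\C|\zeta|^{2s}p_\infty\,d\zeta=\alpha^se^{-\alpha s^2r^2}
\sum_{k\ge0}\frac{\Gamma(s+k+1)}{k!^2}(\alpha s^2r^2)^k .
\]
This proves \eqref{main}.

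Let $\beta=2$. By \eqref{bo} there is an $\varepsilon>0$ such that
$|\psi_N-\psi_\infty|\le Ce^{-c/5}|\psi_\infty|$ for $|\xi|\le\varepsilon c$. For
$|\xi|>\varepsilon c$ use Proposition \ref{pr:decay}. Fourier inversion gives
$\sup|p_N-p_\infty|\le Cc^{-2n}$ for every fixed $n$. The geometric mean of this bound and
that of Theorem \ref{th:llt} gives $|p_N-p_\infty|\le Cc^{-n}(1+|\zeta|)^{-n}$. Integrating
against $|\zeta|^{2s}$ completes the proof.
\end{proof}

\subsection{Microscopic regime}\label{se:pfmicro}

We use two known facts for real $s>0$. First, by the Selberg integral (see \cite{KS}),
\begin{equation}\label{ks}
\E|\Lambda_N(1)|^{2s}=\prod_{j=0}^{N-1}
\frac{\Gamma(1+j/\alpha)\Gamma(1+2s+j/\alpha)}{\Gamma(1+s+j/\alpha)^2}
\sim C_{\beta,s}N^{\alpha s^2},\qquad C_{\beta,s}>0 .
\end{equation}
Second, let $\E^{\mathrm J}$ refer to the circular Jacobi ensemble, that is, \eqref{cbe}
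weighted by $|\Lambda_N(1)|^{2s}$ and normalized. Li and Valk\'o \cite{LV} proved that under
this law $\Lambda_N(e^{\ii x/N})/\Lambda_N(1)$ converges in distribution, locally uniformly in
$x\in\C$, to a random entire function with only real zeros.

\begin{lemma}\label{le:conv}
Let $N\delta\to c\in(0,\infty)$, $s\in\C$ and $d\ge1$. Then $\psi_N$ and $p_N$ converge
pointwise to limits $\psi_{s,c}$ and $p_{s,c}$, which depend on the sequence of radii only
through $c$. For each $n$ and all large $N$, $|p_N(\zeta)|\le C(1+|\zeta|)^{-n}$.
\end{lemma}
\begin{proof}
Let $s>0$ first, and put $B=|\Lambda_N(r)/\Lambda_N(1)|$. Then
\[
\psi_N(\xi)=\delta^{\alpha s^2}\,\E|\Lambda_N(1)|^{2s}\cdot\E^{\mathrm J}[B^{2s}e_\xi].
\]
The factor in front converges by \eqref{ks}. By \cite{LV} and \eqref{fN}, the vector
$(B,Z_1,\dots,Z_d)$ converges in law. We need uniform integrability of $B^{2s}$. Put
\[
U(\vartheta)=\sum_j\log\Big(1+\frac{\delta^2}{|1-e^{\ii\vartheta}u_j|^2}\Big).
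\]
Then $\log B^2\le U(0)$. For $|\theta_j|\le\pi$, the average of the $j$th term over
$|\vartheta|\le\delta$ is at most $C\min(1,\delta^2/\theta_j^2)\le Cm(v_j)$. By rotation
invariance, $\E[|\Lambda_N(re^{\ii\vartheta})|^{2s}U(\vartheta)]$ does not depend on
$\vartheta$. Averaging it, and using \eqref{growth} and Lemma \ref{le:pos}, we get
\[
\E_sU(0)\le C\,\E_s\big[T_0e^{C(|Z_1|+T_0)}\big]\le C .
\]
By \eqref{ks} and Lemma \ref{le:pos}, for $A>1$,
\[
\E^{\mathrm J}[B^{2s}\one_{B>A}]\le C\,\PP_s(B>A)\le C/\log A .
\]
So $\psi_N(\xi)$ converges for $s>0$.

As a function of $s$, $\psi_N(\xi)$ is entire. By Proposition \ref{pr:decay} it is bounded on
each compact set, uniformly for large $N$. Vitali's theorem gives convergence for all $s\in\C$.
The same proposition allows dominated convergence in the Fourier inversion formula, so $p_N$
converges. The bound on $p_N$ comes from Theorem \ref{th:llt}.
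\end{proof}

\begin{proof}[Proof of Theorem \ref{th:micro}]
For $c>0$, Lemma \ref{le:conv} with $d=1$ and dominated convergence give
\begin{equation}\label{Phi}
\Phi_\beta(s,c)=c^{-\alpha s^2-2s}\int_\C|\zeta|^{2s}p_{s,c}(\zeta)\,d\zeta .
\end{equation}

For $c<0$ write $z=1/r$ with $r<1$, so that $N\delta\to|c|$. We have
\[
|\Lambda_N(1/r)|=r^{-N}|\Lambda_N(r)|,\qquad
\frac{\Lambda_N'(1/r)}{\Lambda_N(1/r)}=\frac r\delta\big(N\delta+r\bar Z_1\big).
\]
By \eqref{Tk}, $\Re(N\delta+rZ_1)\ge N\delta/2$, so dominated convergence applies again:
\[
\Phi_\beta(s,c)=e^{s|c|}|c|^{-\alpha s^2-2s}\int_\C\big||c|+\zeta\big|^{2s}p_{s,|c|}(\zeta)\,d\zeta .
\]
For real $s$ the density $p_{s,|c|}$ is non-negative, and it has positive mass by Lemma
\ref{le:pos}. So both limits are positive.

In case (ii), take $r$ and $X$ as in Proposition \ref{pr:circle}, so that $N\delta\to4$. Then
\[
N^{-\alpha s^2-2s}\E|\Lambda_N'(z)|^{2s}=(N\delta)^{-\alpha s^2}\psi_N(0)\,\E_sX^{2s},\qquad
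X=\frac1{N\delta}\Big|f_N'\Big(\frac{z-r}\delta\Big)\Big| .
\]
By Lemmas \ref{le:pos} and \ref{le:conv}, $\psi_N(0)$ has a positive limit, and
$(Z_1,\dots,Z_d)$ converges in law under $\PP_s$ for every $d$. By \eqref{growth}, the entire
functions $f_N$ are tight. By \eqref{fN} their Taylor coefficients converge jointly in law, so
the $f_N$ converge in law. Since $(z-r)/\delta\to1/2$, so does $X$. The positive moments of $X$
are bounded, by \eqref{growth} and Lemma \ref{le:pos}. Its negative moments of order less than
$2$ are bounded by Proposition \ref{pr:circle}. Hence $X^{2s}$ is uniformly integrable, and
$\E_sX^{2s}$ has a finite positive limit.

Finally, the limit is the same along every sequence with $N(1-|z|^2)\to c$. A diagonal argument
then gives continuity in $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cue}]
Let $d=1$. By Proposition \ref{pr:bo}, $\Psi_{s,c}(t)$ is the mean of $\psi_{s,c}$ over the
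circle $|\xi|^2=t$. The bounds of Proposition \ref{pr:decay} pass to the limit by Lemma
\ref{le:conv}, so $\psi_{s,c}$ is a Schwartz function. Moreover
$\Psi_{s,c}(t)=\int J_0(2\sqrt t|\zeta|)p_{s,c}\,d\zeta$, with $J_0$ the Bessel function, and
this is smooth at $t=0$. The first assertion follows.

As in \cite{NW}, we recover moments through the Fourier transform of the Riesz kernel. For
$-1<\Re h<0$,
\begin{equation}\label{riesz}
\int_\C|\zeta|^{2h}p_{s,c}\,d\zeta
=\frac{\Gamma(1+h)}{\pi\Gamma(-h)}\int_\C\frac{\psi_{s,c}(\xi)}{|\xi|^{2h+2}}\,d\xi
=\frac{\Gamma(1+h)}{\Gamma(-h)}\int_0^\infty t^{-h-1}\Psi_{s,c}(t)\,dt .
\end{equation}
After $n$ integrations by parts the right side becomes
\[
\frac{\Gamma(1+h)}{\Gamma(n-h)}\int_0^\infty t^{n-h-1}\Big(-\frac d{dt}\Big)^n\Psi_{s,c}(t)\,dt .
\]
This expression and the left side of \eqref{riesz} are holomorphic in $-1<\Re h<n$, so they
agree there. Put $h=s$ and use \eqref{Phi}.
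\end{proof}

\subsection{Zeros of the derivative}\label{se:pfzeros}

\begin{proof}[Proof of Corollary \ref{co:zeros}]
Take $s=0$ and $d=2$. By \eqref{fN},
$\delta\Lambda_N''(r)/\Lambda_N'(r)=2r-Z_1+Z_2/Z_1$, which is integrable by Theorem
\ref{th:llt}. The argument principle, rotation invariance and $\E Z_1=0$ give
\[
\E\,n_N(r)=r\,\E\frac{\Lambda_N''(r)}{\Lambda_N'(r)}
=\frac r\delta\Big(2r+\int_{\C^2}\frac{\zeta_2}{\zeta_1}\,p_N\,d\zeta\Big).
\]
The integral vanishes when $p_N$ is replaced by $p_\infty$, so Theorem \ref{th:llt} gives
\eqref{zeros1}. By Lemma \ref{le:conv}, $N^{-1}\E\,n_N(r)$ has the same limit along every
sequence with $N\delta\to c>0$. So $\mathcal N_\beta$ exists and is continuous. Its tail is
read off from \eqref{zeros1}.

Now let $\beta=2$, $d=1$ and $r^2=1-c/N$. Since $\E\cL(r)=0$,
\[
j_N(c):=\E\log|\Lambda_N'(r)|^2-2\log N=\E\log|Z_1|^2-2\log c .
\]
By Lemma \ref{le:conv} this tends to $j(c)=\int\log|\zeta|^2\,p_{0,c}\,d\zeta-2\log c$. For
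$0<c_1<c_2$, Jensen's formula gives
\[
j_N(c_1)-j_N(c_2)=\int_{c_1}^{c_2}\frac{\E\,n_N(\sqrt{1-c/N})}{N-c}\,dc .
\]
Bounded convergence and the continuity of $\mathcal N_2$ show that $j$ is differentiable, with
$\mathcal N_2=-j'$. In \eqref{riesz} with $s=0$, write
$\Psi_{0,c}=e^{-t}+(\Psi_{0,c}-e^{-t})$, and note that $\Psi_{0,c}(0)=1$. Differentiating at
$h=0$ gives
\[
\int_\C\log|\zeta|^2\,p_{0,c}\,d\zeta=\Gamma'(1)-\int_0^\infty\big(\Psi_{0,c}(t)-e^{-t}\big)\frac{dt}t .
\]
This proves \eqref{zeros2}.
\end{proof}

\end{document}
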